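\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\A}{\mathsf{A}}
\newcommand{\NL}{\mathsf{NL}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Sm}{\mathsf{S}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\oB}{\overline{B}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}

\title[Noether-Lefschetz generation on compactifications]
{Noether-Lefschetz generation on compactified moduli spaces of $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pandharipande and Yin proved that the tautological Chow ring of the moduli space of $K3$ surfaces is generated by Noether-Lefschetz loci. We extend their theorem to every toroidal compactification, for every lattice polarization. The $\kappa$ classes of degenerating $K3$ surfaces, and the Chern characters of direct images of line bundles, are linear combinations of closures of Noether-Lefschetz loci and boundary strata. The same holds for Alexeev's $\kappa$, $\psi$, and $\lambda$ classes on the stable pair compactifications of Alexeev and Engel in every degree. The main step extends the Beauville-Voisin relations across Type II degenerations.
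\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Compactified moduli}

Let $\Lambda$ be a primitive sublattice of signature $(1,19-d)$ in the $K3$ lattice. Let $\M_\Lambda$ be the $d$-dimensional moduli space of $\Lambda$-polarized $K3$ surfaces. Confirming a conjecture of Marian, Oprea, and Pandharipande \cite{MOP}, Pandharipande and Yin \cite[Theorem 1]{PY} proved
\begin{equation}\label{py}
\NL^\star(\M_\Lambda)=\R^\star(\M_\Lambda)\,.
\end{equation}
That is, every polynomial in $c_2$ and the canonical divisor classes of the universal surface pushes forward to a combination of Noether-Lefschetz loci. Our aim is to extend \eqref{py} over the boundary. We work over $\mathbb C$, and Chow groups have $\Q$-coefficients.

Fix a connected component $\Omega$ of the period domain. A {\it level} is a neat congruence subgroup $\Gamma$ of the group of isometries of the $K3$ lattice which fix $\Lambda$ pointwise and preserve $\Omega$. Consider
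$$B^\circ=\Gamma\backslash\Omega\ \subset\ B\ \subset\ \oB\,,$$
where $\oB$ is a nonsingular toroidal compactification and $B$ is the complement of the boundary lying over the $0$-dimensional cusps. The variety $B$ does not depend on the fan. Its boundary is a disjoint union of nonsingular {\it Type II} divisors. The {\it Type III} locus $\oB\setminus B$ is stratified by algebraic tori \cite{AMRT}.

A primitive hyperbolic lattice $\Lambda'\supset\Lambda$ and its pointwise stabilizer in $\Gamma$ define a {\it Noether-Lefschetz locus} $j:B'\to B$, which we call {\it proper} if $\Lambda'\neq\Lambda$. The {\it Noether-Lefschetz strata} of $\oB$ are the closures of
\begin{enumerate}
\item[$\bullet$] the images of the loci $B'$,
\item[$\bullet$] the images of the Type II divisors of the loci $B'$,
\item[$\bullet$] the tori of the Type III locus.
\end{enumerate}
Let $\NL^\star(\oB)\subset\A^\star(\oB)$ be their linear span, and let $\NL^\star(B)$ be its restriction to $B$.

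\subsection{$\kappa$ classes}

A {\it model} is a flat projective morphism $f:\Z\to B$ such that
\begin{enumerate}
\item[(i)] the fibers are semi-log canonical surfaces with trivial dualizing sheaf,
\item[(ii)] the fibers over $B^\circ$ are $K3$ surfaces with at worst A-D-E singularities,
\item[(iii)] over a dense open set, the minimal resolutions of the fibers form a smooth family carrying the standard variation of Hodge structure of $\Gamma\backslash\Omega$.
\end{enumerate}
Line bundles $L,L_1,\ldots,L_s$ on $\Z$ define classes
\begin{equation}\label{kap}
f_*\big(c_1(L_1)^{a_1}\cdots c_1(L_s)^{a_s}\big)\,,\qquad \mathrm{ch}_m(Rf_*L)\ \in\ \A^\star(B)\,.
\end{equation}
Via Riemann-Roch, the second kind accounts for the $\kappa$ classes of \cite{PY} which involve $c_2$.

Twisting by a line bundle from $B$ changes \eqref{kap}, so a normalization is needed. We call $L$ {\it normalized} if $c_1(Rf_*L^n)\in\NL^1(B)$ for all $n$. For $d\geq3$ the condition is automatic, since $\A^1(B^\circ)$ is spanned by Noether-Lefschetz divisors \cite{BLMM}.

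Let $\R^\star(B)$ be the ring generated by $\NL^\star(B)$ and the push-forwards of all products of the classes \eqref{kap}. Here we allow all Noether-Lefschetz loci, all of their level covers, all models over these, and all normalized line bundles. Let $\R^\star(\oB)$ be the ring of {\it all} classes whose restriction lies in $\R^\star(B)$.

\begin{theorem}\label{main}
For every lattice $\Lambda$, every level, and every nonsingular toroidal compactification,
$$\NL^\star(\oB)=\R^\star(\oB)\,.$$
In particular, every extension to $\oB$ of a class \eqref{kap} of normalized line bundles is a linear combination of Noether-Lefschetz strata.
\end{theorem}

Push-forward gives the corresponding statement on singular toroidal and semitoroidal compactifications, with or without level structure.

\subsection{Stable pairs}

For a {\it recognizable} choice of polarizing divisor $R$, Alexeev and Engel \cite{AE} proved that the compactification $\overline M{}^R_\Lambda$ by stable pairs $(X,\epsilon R)$ is dominated by a toroidal compactification. We define its Noether-Lefschetz strata to be the images of those of $\oB$. They also proved that, for $\Lambda=(2\ell)$, the sum of the rational curves in the polarization class is recognizable. Up to a scalar, this is the divisor used in \cite{PY} to define the canonical polarization class.

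The universal pair over $\overline M{}^R_\Lambda$ defines Alexeev's operational classes \cite{A1,A2},
$$\kappa_m=f_*(K_f+\epsilon R)^{m+2}\,,\qquad \psi_m=(-1)^mf_*R^{m+2}\,.$$
His $\lambda$ classes are the Chern classes of the derived direct images of the Cartier multiples of $K_f+\epsilon R$.

\begin{corollary}\label{ksba}
Let $\Lambda$ have rank at most $17$, and let $R$ be recognizable. The span of the Noether-Lefschetz strata in $\A_\star(\overline M{}^R_\Lambda)$ is preserved by all $\kappa$, $\psi$, and $\lambda$ classes. In particular, it contains every polynomial in these classes capped with the fundamental class.
\end{corollary}

The proof also shows that models exist at sufficiently high level for $\Lambda=(2\ell)$, and hence by restriction for every $\Lambda$.

\subsection{Relations on Kulikov families}

Theorem \ref{main} does not follow from \eqref{py} by excision. A Type II divisor is a family of abelian varieties over a modular curve. Already in codimension $2$, the classes supported there can span an infinite dimensional space modulo $\NL^\star(B)$, see Section \ref{nlc}.

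We control the boundary terms on a {\it Kulikov family}
$$\pi:\X\to U\,,$$
defined in Section \ref{kul}. Here $U\to B$ is \'etale but not necessarily separated, $\X$ is nonsingular, and the singular fibers are Type II Kulikov surfaces. Let $\mathcal T$ be the relative logarithmic tangent bundle, and set $o=\frac1{24}c_2(\mathcal T)$. A class $\delta\in\A^1(\X)$ is {\it normalized} if $\pi_*(\delta\cdot o)\in\NL^1(U)$. Let $\Sm^\star(\X)$ be the ring generated by $o$ and the normalized divisors. We write $\equiv$ for equality modulo the span $\I^\star$ of
\begin{enumerate}
\item[$\bullet$] the push-forwards of $\Sm^\star(\X')$ from proper Noether-Lefschetz loci,
\item[$\bullet$] the push-forwards of the tautological boundary classes of Section \ref{comp}.
\end{enumerate}

\begin{theorem}\label{rel}
On every Kulikov family, normalized divisors $\delta,\delta'$ satisfy
$$\delta\cdot\delta'\equiv\langle\delta,\delta'\rangle_\Lambda\, o\,,\qquad \delta\cdot o\equiv0\,,\qquad o^2\equiv0\,.$$
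Moreover, for normalized $\delta_1,\ldots,\delta_s$,
$$\pi_*\big(\delta_1^{a_1}\cdots\delta_s^{a_s}\cdot c_2(\mathcal T)^b\big)\ \in\ \NL^\star(U)\,.$$
\end{theorem}

\subsection{Earlier results}

The theorem and the two diagonal relations of \cite{PY} are inputs to our proof. On a single nonsingular $K3$ surface, the first relation of Theorem \ref{rel} is due to Beauville and Voisin \cite{BV}. Bergeron and Li \cite{BL} proved cohomological analogues of \eqref{py} for open moduli spaces of hyperk\"ahler manifolds. Closures of special divisors in toroidal compactifications are studied in \cite{BZ,EGT}. In codimension $1$, Theorem \ref{main} is immediate from \eqref{py}. We know of no earlier general result in higher codimension.

Analytic families of Kulikov surfaces near the boundary are constructed in \cite{AE}. The non-separated space of Weyl chambers in Section \ref{res} is classical over $B^\circ$, see \cite{Ar} and \cite[Section 2]{AE}. Proposition \ref{zar} below is modeled on Zariski's lemma for fibered surfaces. Our argument proves the existence of the boundary terms but does not compute their coefficients.

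\section{The Type II boundary}

\subsection{Abelian schemes}\label{ab}

We recall the geometry of a Type II divisor $D\subset B$ from \cite{AMRT} and \cite[Section 3]{BZ}. It corresponds to an isotropic plane $J\subset\Lambda^\perp$. The lattice
$$K=(J^\perp\cap\Lambda^\perp)/J$$
is negative definite of rank $r=d-2$. Since $\Gamma$ is neat, the monodromy near $D$ acts trivially on $K$ and on the rank $18$ lattice $J^\perp/J$. The divisor $D$ has a cofinal system of finite \'etale covers
$$P=\E\otimes K\cong\E^r\,.$$
Here $\E\to Y$ is the universal elliptic curve defined by $J$ over an open modular curve, not necessarily of congruence type. The class $N$ of the normal bundle of $D$ is anti-ample on the fibers over $Y$.

A Noether-Lefschetz locus $B'\to B$ is finite and unramified. Near $D$, its branches are cut out by equations which do not involve the coordinate normal to $D$. The Type II divisors of $B'$ map onto the images of torsion translates of subschemes $\E\otimes K'\subset P$. Every primitive sublattice $K'\subset K$ occurs.

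Let $\T^\star(\E^m)\subset\A^\star(\E^m)$ be the span of the abelian subschemes. We call its elements {\it tautological}. For $m=0$, we have $\T^1(Y)=0$.

\begin{proposition}\label{abel}
The space $\T^\star(\E^m)$ is a ring generated by divisors. It is preserved by pull-back and push-forward along all morphisms $\E^m\to\E^n$ over $Y$. Moreover,
$$\A^1(\E^m)=\T^1(\E^m)\oplus\A^1(Y)\,,\qquad N\in\T^1(P)\,.$$
\end{proposition}

\begin{proof}
All sections of $\E\to Y$ are torsion \cite{Sh}. Torsion translations act trivially on $\A^\star$, since multiplication by an integer $n\neq0$ acts bijectively \cite{DM}. So only homomorphisms need be considered.

Two abelian subschemes meet cleanly in torsion translates of a third. The excess bundle is a sum of copies of $\mathrm{Lie}(\E)$, which is torsion on $Y$. The assertions about products and morphisms follow. Every abelian subscheme is, up to a multiple, a product of abelian subschemes of codimension $1$.

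The rational Picard group of the generic fiber of $\E^m$ is the space of quadratic forms on $\Q^m$. It is spanned by squares of linear forms, hence by $\T^1$. The sum is direct because $\T^1$ restricts to zero on any section. Finally, we may compute the $\A^1(Y)$ component of $N$ on the boundary of a $2$-dimensional Noether-Lefschetz locus. Such a locus is covered by a product of modular curves, where the normal bundle is trivial.
\end{proof}

A class on $D$ is {\it tautological} if its pull-back to some, or equivalently any, cover $P$ is. These classes are exactly the combinations of Type II divisors of Noether-Lefschetz loci.

\subsection{Kulikov families}\label{kul}

Let $\rho:U\to B$ be an \'etale morphism of finite type from a connected algebraic space,\footnote{We use the intersection theory of \cite{Kr} and the Grothendieck-Riemann-Roch theorem of \cite[Section 3]{Kh}. Neither requires $U$ to be separated.} and let $U^\circ=\rho^{-1}(B^\circ)$. A {\it Kulikov family} is a flat proper morphism $\pi:\X\to U$, with $\X$ nonsingular and $\omega_\pi$ trivial on the fibers, satisfying the following conditions.
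\begin{enumerate}
\item[(K1)] Over $U^\circ$, it is a family of $\Lambda$-polarized $K3$ surfaces with period map $\rho$. A fixed primitive class $H\in\Lambda$, of square $2\ell$, is a quasi-polarization on all these fibers.
\item[(K2)] Over each connected component $D_U$ of $U\setminus U^\circ$, we have a normal crossings divisor
$$X=\pi^*D_U=V_0+\cdots+V_k\,.$$
The $V_a$ and the double curves $E_a=V_{a-1}\cap V_a$ are smooth over $D_U$. On each fiber they form a Type II Kulikov chain: $V_0$ and $V_k$ are rational, the other components are elliptic ruled, and the double locus is anticanonical on each component. A multiple of $H$ extends to a line bundle of positive degree on the double curves.
\item[(K3)] Each $D_U$ is covered by finitely many given open subsets, called {\it sheets}. Each sheet maps isomorphically onto a Type II divisor $D$, and the $V_a$ are projective over it.
\end{enumerate}

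The Noether-Lefschetz loci $j:U'\to U$ are the connected components of the spaces $U\times_BB'$. The restriction $\X'\to U'$ is again a Kulikov family. Its sheets are the components of the preimages of the sheets of $U$. We write $i$ for the inclusion of the boundary in $U$ or in $\X$.

\subsection{Noether-Lefschetz classes}\label{nlc}

Let $U$ be the base of a Kulikov family, or $B$ itself. A class on $D_U$ is {\it tautological} if it is so on every sheet. Let $\NL^\star(U)$ be the span of the classes $j_*[U']$ and $i_*t$ with $t$ tautological. For $U=B$, this agrees with the earlier definition.

By excision, a divisor class lies in $\NL^1(U)$ as soon as it is a combination of Noether-Lefschetz divisors on $U^\circ$. The Hodge class $\lambda$ is such a class by \cite[Theorem 1.2]{BKPS}.

\begin{proposition}\label{ring}
The spaces $\NL^\star$ are rings. They are preserved by pull-back to and push-forward from Noether-Lefschetz loci. Their elements restrict to tautological classes on the boundary.
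\end{proposition}

\begin{proof}
The assertions about push-forward and restriction follow from Section \ref{ab}. For pull-back, we factor $j$ and assume $U'$ is a divisor. By transversality, $j^*i_*t$ is the push-forward of the restriction of $t$. For another locus $U''$, the components of $U'\times_UU''$ are Noether-Lefschetz loci. Each has either the expected dimension or excess bundle the normal bundle of $j$. The class of the latter is $-\lambda$ away from the boundary, so it lies in $\NL^1$. Closure under products now follows from the projection formula.
\end{proof}

For example, let $r\geq1$, and let $y\neq0$ be a divisor class on the modular curve below $D$. Then $i_*y\notin\NL^2(B)$. Otherwise $N^ry$ would be tautological, while its push-forward to $Y$ is a nonzero multiple of $y$. If the modular curve has positive genus, the classes $y$ span an infinite dimensional space.

\subsection{The components}\label{comp}

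Fix a sheet and pull the $V_a$ back to a cover $P$. The monodromy on $H^2$ of their fibers is finite, since $p_g=0$ and an ample class is fixed. The rulings identify all the double curves with a single genus $1$ fibration $E\to P$. Its first cohomology is the weight $1$ part $J$ of the limit Hodge structure. A line bundle of positive degree gives an \'etale multisection. After enlarging $P$, we may therefore assume that the monodromy on $H^2$ is trivial and that
$$E\cong\E\times_YP\cong\E^{r+1}\,.$$
Let $q_a:V_a\to Q_a$ be the projection to $Q_a=P$ for $a=0,k$, and the ruling over $Q_a=E$ otherwise.

Let $\T^\star(V_a)$ be the ring generated by the divisors whose restrictions to the double curves are tautological. Its elements are again called {\it tautological}. On any of these spaces, $\T^\star_+$ denotes the ring generated by {\it all} divisors.

\begin{proposition}\label{surf}
The following properties hold.
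\begin{enumerate}
\item[(i)] $\A^1(V_a)=\T^1(V_a)\oplus\A^1(Y)$. Hence $\T_+^\star=\T^\star+\A^1(Y)\cdot\T^\star$.
\item[(ii)] The double curves and the Chern classes of $T_{V_a/P}$ are tautological. Pull-back and push-forward along $E\to V_a\to Q_a$ preserve $\T^\star$. The same holds for $V_a\times_PP'\to V_a$, where $P'\to P$ comes from a Noether-Lefschetz locus.
\item[(iii)] $\A^2(V_a)=q_a^*\A^2(Q_a)+\T^2_+$, and likewise for $V_a\times_PV_b\to Q_a\times_PQ_b$. Push-forward from $V_a\times_PV_b$ to $V_a$ preserves $\T^\star_+$.
\item[(iv)] On the fiber of $V_a$ over a very general point of $Y$, all Hodge classes are tautological, and $\T^1(V_a)$ injects into cohomology.
\end{enumerate}
\end{proposition}

\begin{proof}
We show that $V_a$ is obtained from $Q_a$ by forming projective bundles and then blowing up sections of the double curves, with all bundles involved having tautological Chern classes.

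\vspace{6pt}
\noindent{\bf Rational components.} Let $A$ be relatively ample. Suppose the fibers have a class $e$ with
$$e^2=-1\,,\qquad e\cdot E=1\,,\qquad e\cdot A>0\,,$$
and choose one with $e\cdot A$ minimal. On any fiber, $e$ is effective by Riemann-Roch, so $e\cdot F<0$ for one of its components $F$. Since $F\neq E$, adjunction gives $F^2=-1$ or $-2$.

If $F^2=-2$, the reflection $e'=e+(e\cdot F)F$ has nonnegative degree for the nef class $2A+(A\cdot F)F$. Then $-E-e'$ is not effective, so $e'$ is effective. We obtain $0<e'\cdot A<e\cdot A$, a contradiction. Hence $F^2=-1$, and $e=F$ by minimality. Thus $e$ is a smooth family of $(-1)$-curves, which we contract to a section of $E$.

Repeating, we reach a family with fibers $\mathbb P^2$, or with fibers $\mathbb F_0$ and $\mathbb F_2$. In the second case, an effective isotropic class of least degree is a ruling on every fiber. We therefore have a tower of one or two projective bundles. Twist each $\mathcal O(1)$ from $Y$ so that $\mathcal O(1)|_E$ is tautological. At each stage the vector bundle is the direct image of $\mathcal O(1)|_E$, so its Chern classes are tautological by Riemann-Roch. Adjunction gives $[E]=-K_{V_a/P}$, so the normal bundle of $E$ is tautological at every stage of blowing up.

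\vspace{6pt}
\noindent{\bf Ruled components.} Among the $(-1)$-curves in all fibers of $q_a$, choose one of least degree. Its class is effective over every point of $P$ and has anticanonical degree $1$. So it contains a $(-1)$-curve there, and equals that curve by minimality. Contracting repeatedly, we reach a $\mathbb P^1$-bundle over $E$ in which $E_a$ and $E_{a+1}$ are disjoint sections. Hence $N_{E_a/V_a}+N_{E_{a+1}/V_a}$ is tautological. Since
$$N_{E_a/V_{a-1}}+N_{E_a/V_a}=N\,,$$
all these normal bundles are tautological by induction on $a$. So the $\mathbb P^1$-bundle is $\mathbb P(\mathcal O\oplus M)$ with $M$ tautological.

\vspace{6pt}
It follows that $\T^\star(V_a)$ is generated by $\T^\star(Q_a)$, the hyperplane classes, and the exceptional divisors. The coefficients of a class in the projective bundle and blow-up formulas are found by multiplying with these generators and pushing forward. Properties (i)-(iii) therefore follow from Proposition \ref{abel}. For the last part of (ii), note that $\T^\star(V_a)$ surjects onto $\T^\star(V_a\times_PP')$, because quadratic forms extend from subspaces, and apply the projection formula. Property (iv) holds because the Hodge ring of a power of an elliptic curve is generated by divisors.
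\end{proof}

A class in $\A_\star(X)$ is {\it tautological} if, over every sheet and after pull-back to some $P$, it is a sum of push-forwards of classes in $\T^\star(V_a)$. We define $\T_+(X)$ in the same way.

\section{Boundary corrections}

\subsection{Restriction to the components}

We continue to work over $P$. Let $x=(x_0,\ldots,x_k)$ with $x_a\in\A^p(V_a)$, and set
$$u_a=(x_a-x_{a-1})|_{E_a}\,,\qquad u_0=u_{k+1}=0\,.$$
Let $\iota_a$ denote the inclusions of $E_a$. Since $V_a|_{V_a}=N-E_a-E_{a+1}$, pushing $x$ into $\X$ and restricting to $V_a$ is given by
\begin{equation}\label{phi}
\Phi_a(x)=Nx_a-\iota_{a*}u_a+\iota_{a+1*}u_{a+1}\,.
\end{equation}
The operator $\Phi$ preserves $\T^\star$ and $\T^\star_+$. We need a partial converse.

\begin{proposition}\label{zar}
Suppose all the classes $\Phi_a(x)$ are tautological.
\begin{enumerate}
\item[(i)] If $p=1$, there is a class $y\in\A^1(Y)$ for which all $x_a-y$ are tautological. If $r\geq1$, then $y=0$.
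\item[(ii)] If $p=2$ and $x_0-e\in\T^2_+$ with $e\in\A^2(P)$, then $x_a-e\in\T^2_+$ for all $a$.
\item[(iii)] If $p=2$, $r\geq3$, and all $x_a\in\T^2_+$, then the image of $x$ in $\A_\star(X)$ is tautological.
\end{enumerate}
\end{proposition}

\subsection{Proof of Proposition \ref{zar}}

\noindent{\bf Part (ii).} We work modulo $\T_+^\star$. By Proposition \ref{surf}, $x_a=q_a^*e_a$ with $e_0=e$. For $0<a<k$, applying $q_{a*}$ to \eqref{phi} gives $u_a=u_{a+1}$. Hence $u_1=(e_k-e_0)/k$ comes from $P$, and
$$0=\Phi_0(x)=Ne_0+u_1[E_1]\,.$$
Multiply by a divisor of positive degree on $E_1$ and push to $P$. We find $u_1=0$, so all the $e_a$ equal $e$.

\vspace{6pt}
\noindent{\bf Reduction for (i) and (iii).} After subtracting tautological classes, we may write $x=\sum_m y_m\,x^{(m)}$, with $y_m\in\A^1(Y)$ linearly independent and $x^{(m)}_a\in\T^{p-1}(V_a)$. Let $t\in\T^{r+2-p}(V_a)$. The push-forward of $t\cdot\Phi_a(x)$ to $Y$ lies in $\T^1(Y)=0$. So every $t\cdot\Phi_a(x^{(m)})$ has degree $0$ on the fibers over $Y$. By Proposition \ref{surf}(iv), $\Phi_a(x^{(m)})$ vanishes in the cohomology of a very general fiber.

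Let $A$ be the corresponding fiber of $P$, and let $F$ be the fiber of $\E$. Dropping the index $m$, we have classes $x_a\in\T^{p-1}$ satisfying
\begin{equation}\label{coh}
Nx_a=\iota_{a*}u_a-\iota_{a+1*}u_{a+1}\ \in\ H^\star(V_a|_A)\,.
\end{equation}

\vspace{6pt}
\noindent{\bf Part (i).} Here $x_a,u_a\in\Q$. Restricting \eqref{coh} over a point of $A$ gives $u_a=0$ by induction on $a$. So the $x_a$ are equal and $Nx_a=0$. If $r\geq1$, then $N\neq0$.

\vspace{6pt}
\noindent{\bf Part (iii).} Applying $q_{a*}$ to \eqref{coh} gives $u_a-u_{a+1}\in\Q N$ for $0<a<k$. The equation for $a=0$ shows that $u_1$ has degree $0$ on $F$. Therefore
$$u_a=\phi+\theta_a\,,\qquad \phi\in H^1(F)\otimes H^1(A)\,,\qquad \theta_a\in H^2(A)\,,$$
for $1\leq a\leq k$, with $\phi$ independent of $a$. Multiply \eqref{coh} by $x_a$, push to $A$, and sum over $a$. We obtain
$$k\int_F\phi^2=\sum_a\int_Fu_a^2\ \in\ \Q N\,.$$
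If the Hodge class $\phi$ is nonzero, the left side is a nonzero $2$-form of rank $2$. But $N$ has rank $2r>2$. Hence $\phi=0$.

Next multiply the equation for $a=0$ by a divisor of positive degree on $E_1$ and push to $A$. We find $\theta_1\in\Q N$. Thus $u_a=c_aN$ with $c_a\in\Q$, and
$$N\cdot\big(x_a-c_aE_a+c_{a+1}E_{a+1}\big)=0\,.$$
The module $H^\star(V_a|_A)$ is free over $H^\star(A)$. Since $r\geq3$, multiplication by $N$ is injective on $H^{\leq2}(A)$ by hard Lefschetz. Hence $x_a=c_aE_a-c_{a+1}E_{a+1}$ in cohomology, and so in $\T^1(V_a)$. These classes sum to zero in $\A_\star(X)$. \qed

\section{Relations on Kulikov families}

\subsection{Overview}\label{over}

We prove Theorem \ref{rel} by induction on $d$, assuming it for all proper Noether-Lefschetz loci of $U$.

By \eqref{py}, the canonical divisor classes of \cite{PY} extend to normalized divisors on $\X$. They span $\Lambda_\Q$ on the fibers. So a divisor is normalized exactly when, over $U^\circ$, it is a combination of canonical classes and Noether-Lefschetz divisors. In particular, $\pi^*\lambda$ and the $V_a$ are normalized. We fix a normalized divisor $h$ of class $H$ with positive degree on the double curves.

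\begin{proposition}\label{formal}
All classes in $\Sm^\star(\X)+\I^\star$ restrict to tautological classes on the $V_a$. Moreover,
$$\Sm^\star(\X)\cdot\I^\star\subset\I^\star\,,\qquad \pi^*\NL^{>0}(U)\subset\I^\star\,,\qquad \pi_*\I^\star\subset\NL^\star(U)\,.$$
The Todd class of $\pi$ lies in $\Sm^\star(\X)$, and $\pi_*(o^2)\in\NL^2(U)$.
\end{proposition}

\begin{proof}
The bundle $\mathcal T|_{V_a}$ is the relative tangent bundle with logarithmic structure along the double curves, so $o|_{V_a}$ is tautological. For a divisor $\delta$, the $\A^1(Y)$ components of the classes $\delta|_{V_a}$ agree on the double curves. Their common value is also the $\A^1(Y)$ component of $\pi_*(\delta o)|_P$. It vanishes for normalized $\delta$ by Proposition \ref{ring}. The first assertion follows for $\Sm^\star(\X)$, and then for $\I^\star$ by Proposition \ref{surf}(ii) and \eqref{phi}.

By Proposition \ref{ring}, normalized divisors remain normalized on Noether-Lefschetz loci. The first inclusion follows from the projection formula. The second holds by definition, and the third by the induction hypothesis.

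The residue sequences give
$$\mathrm{td}(\pi)=\mathrm{td}(\mathcal T)\cdot\prod_{D_U}\frac{\prod_a\mathrm{td}(\mathcal O(V_a))}{\mathrm{td}(\mathcal O(\pi^*D_U))}\,,\qquad c_1(\mathcal T)=-\pi^*\lambda\,.$$
Hence $\mathrm{td}(\pi)\in\Sm^\star(\X)$ and $\mathrm{td}_4(\pi)\equiv c_2(\mathcal T)^2/240$. The last assertion follows from $\pi_*\mathrm{td}(\pi)=1+e^{-\lambda}$.
\end{proof}

Consequently, whenever a class in $\Sm^\star(\X)+\I^\star$ is written as $i_*x$ with $x_a\in\A^p(V_a)$, Proposition \ref{zar} applies to $x$ over every sheet. Sums over the components $D_U$ are left implicit. Let $\eta\in\A^2(V_0)$ be the multiple of $c_2(T_{V_0/D_U})$ of degree $1$ on the fibers.

\subsection{The interior relations}

Over $U^\circ$, we have the relations of \cite[Corollary 4 and Theorem 2]{PY} on the third and fourth fiber products:
\begin{gather*}
2\ell\,\Delta_{123}=h_1^2\Delta_{23}+h_2^2\Delta_{13}+h_3^2\Delta_{12}-h_1^2\Delta_{12}-h_1^2\Delta_{13}-h_2^2\Delta_{23}+\ldots\,,\\
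h_1h_2h_3\Delta_{34}+h_1h_3h_4\Delta_{12}=h_1h_2h_3\Delta_{24}+h_1h_2h_4\Delta_{13}+\ldots\,.
\end{gather*}
Subscripts indicate factors, and the $\Delta$ are diagonals. The dots are push-forwards from proper Noether-Lefschetz loci of polynomials in diagonals, normalized divisors, $o$, and $\kappa$ classes. By \eqref{py} and Proposition \ref{ring}, the $\kappa$ classes can be eliminated.

Multiply the first relation by $\delta_1\delta'_2$, or by $\Delta_{12}$, and push to the third factor. We obtain $2\ell\,\delta\delta'=\langle\delta,\delta'\rangle h^2+\ldots$ and $2\ell\,o=h^2+\ldots$. Hence, over $U^\circ$,
\begin{equation}\label{int1}
\delta\delta'=\langle\delta,\delta'\rangle\,o+\ldots\,.
\end{equation}
Multiplying the second relation by $h_1h_2$ and pushing to the last two factors gives, over $U^\circ$,
\begin{equation}\label{int2}
2\ell\,\Delta_*h=h_1^2h_2+h_1h_2^2+\ldots\,.
\end{equation}

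\subsection{Codimension $2$}\label{two}

By \eqref{int1} and excision,
$$\delta\delta'-\langle\delta,\delta'\rangle\,o\equiv i_*x\,,\qquad x_a\in\A^1(V_a)\,.$$
If $d\leq1$, there is no boundary. If $d\geq3$, then $i_*x\equiv0$ by Proposition \ref{zar}(i).

If $d=2$, Proposition \ref{zar}(i) gives $i_*x\equiv\pi^*\epsilon$ with $\epsilon=i_*\pi_*(x_0\eta)$. Choose normalized divisors $\delta_1,\ldots,\delta_{18}$ forming an orthogonal basis of $\Lambda_\Q$, with Gram matrix $(g_{mn})$. Write $\delta_m\delta_n\equiv g_{mn}o+\pi^*\epsilon_{mn}$. By Proposition \ref{formal},
$$\pi_*(\delta_m\delta_n\delta_s\delta_t)=g_{mn}\epsilon_{st}+g_{st}\epsilon_{mn}\quad\text{modulo }\NL^2(U)\,.$$
The left side is symmetric in the four indices. For distinct $m,n,s$, we deduce
$$g_{ss}\epsilon_{mn}\in\NL^2(U)\,,\qquad \frac{\epsilon_{mm}}{g_{mm}}+\frac{\epsilon_{nn}}{g_{nn}}\in\NL^2(U)\,.$$
Using three indices, we see that all $\epsilon_{mn}$ and $\epsilon_{mm}$ lie in $\NL^2(U)$. The $\delta_m$ span the normalized divisors modulo $\I^1$. So the first relation of Theorem \ref{rel} holds for all $d$.

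\subsection{Codimension $3$}\label{three}

We prove $\delta\cdot o\equiv0$.

\vspace{6pt}
\noindent{\bf Case $\mathrm{rank}(\Lambda)\geq2$.} By linearity, we may assume $\langle\delta,\delta\rangle\neq0$. Choose a normalized $\delta'$ orthogonal to $\delta$ with $\langle\delta',\delta'\rangle\neq0$. By Section \ref{two},
$$\langle\delta',\delta'\rangle\,\delta\cdot o\equiv\delta'\cdot(\delta'\delta)\equiv0\,.$$

\vspace{6pt}
\noindent{\bf Case $\Lambda=(2\ell)$.} Here $r=17$, and we must prove $h^3\equiv0$. By \eqref{int2} and excision,
\begin{equation}\label{ext}
2\ell\,\Delta_*h-h_1^2h_2-h_1h_2^2=\nu+\sum_{a,b}i_*e_{ab}\ \in\ \A_\star(\X\times_U\X)\,,
\end{equation}
with $e_{ab}\in\A^2(V_a\times_{D_U}V_b)$. The class $\nu$ is a sum of push-forwards from proper Noether-Lefschetz loci of classes $\alpha_1\beta_2$ and $\Delta_*\alpha$, with $\alpha,\beta\in\Sm^\star(\X')$.

Let $e\in\A^2(D_U)$ be the push-forward of $e_{00}\eta_1\eta_2$. By Proposition \ref{surf}(iii), $e_{00}-e\in\T^2_+$ over every sheet. We have no direct control of $e$. We eliminate it by expressing $\pi^*i_*e$ as two different multiples of $h^3$.

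\vspace{6pt}
\noindent$\bullet$ Away from the double curves, $\pi$ is smooth, and we can pull \eqref{ext} back by the diagonal. The left side becomes $48\ell\,ho-2h^3\equiv22h^3$, and $\nu$ contributes a class in $\I^3$. Extending over the double curves adds only push-forwards of divisors on them. Hence
$$22\,h^3\equiv i_*x\,,\qquad x_0-\Delta^*e_{00}\in\T^2_+\,.$$
Proposition \ref{zar}(ii) yields
\begin{equation}\label{e22}
22\,h^3-\pi^*i_*e\ \in\ \I^3+i_*\T_+(X)\,.
\end{equation}

\vspace{6pt}
\noindent$\bullet$ We claim there is a tautological $z$ for which $\gamma=o+i_*z$ satisfies
\begin{equation}\label{test}
q_{b*}(\gamma|_{V_b})=0\quad\text{for all } b>0\,.
\end{equation}
The rulings are canonical, so the $q_b$ are defined over all of $D_U$. Take $z_0=0$, $z_k=c\,h|_{V_k}$ with $c\in\Q$, and $z_b=q_b^*v_b$ for $0<b<k$. Set $v_0=0$ and $v_k=c\,h|_{E_k}$. By \eqref{phi}, condition \eqref{test} reads
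$$v_{b-1}-2v_b+v_{b+1}=-q_{b*}(o|_{V_b})\quad(0<b<k)\,,\qquad \deg(v_k-v_{k-1})=\deg(o|_{V_k})\,.$$
For each $c$, the first system has a unique solution, which is tautological. The degree of $v_k-v_{k-1}$ is then an affine function of $c$ with slope $\deg(h|_{E_k})/k\neq0$. The claim follows. Since $\gamma$ has total degree $1$ on the fibers, it has degree $1$ on $V_0$.

Multiply \eqref{ext} by $\gamma_2$ and push to the first factor. By Section \ref{two} and Proposition \ref{formal}, the classes $\pi_*(h\gamma)$ and $\pi_*(h^2\gamma)$ lie in $\NL^{>0}(U)$. So the left side becomes $2\ell\,h\gamma\equiv h^3$ modulo $\I^3$. By the induction hypothesis, $\nu$ contributes a class in $\I^3$. Hence
$$h^3\equiv i_*x'\,,\qquad x'_a=\sum_b\mathrm{pr}_{1*}(e_{ab}\cdot\gamma_2)\,.$$
By Proposition \ref{surf}(iii) and \eqref{test}, $x'_0-e\in\T^2_+$. Proposition \ref{zar}(ii) yields
\begin{equation}\label{e1}
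h^3-\pi^*i_*e\ \in\ \I^3+i_*\T_+(X)\,.
\end{equation}

\vspace{6pt}
Subtracting \eqref{e1} from \eqref{e22} gives $21\,h^3\in\I^3+i_*\T_+(X)$. By Proposition \ref{zar}(iii), $h^3\equiv0$.

\subsection{Proof of Theorem \ref{rel}}

Sections \ref{two} and \ref{three} give the first two relations. The third follows from $2\ell\,o^2\equiv h\cdot(ho)$. Therefore $\Sm^{m}(\X)\subset\I^{m}$ for $m\geq3$, and Proposition \ref{formal} gives $\pi_*\Sm^\star(\X)\subset\NL^\star(U)$. The induction is complete. \qed

\section{Resolution of models}\label{res}

\subsection{Overview}

The following result lets us apply Theorem \ref{rel} to an arbitrary model.

\begin{proposition}\label{resol}
Let $f:\Z\to B$ be a model. Then $\Z$ has canonical singularities. After raising the level, there exist a Kulikov family $\X\to U$, a proper birational morphism $\X\to\Z\times_BU$, and a linear map $\rho_!:\A^\star(U)\to\A^\star(B)$ satisfying
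$$\rho_!\rho^*=\mathrm{id}\,,\qquad \rho_!\,\NL^\star(U)\subset\NL^\star(B)\,.$$
\end{proposition}

\subsection{Semistable slices}

Call a curve $C\subset B$ {\it good} at $b\in D$ if it is transverse to $D$ at $b$ and its generic $K3$ surface has a projective semistable model \'etale locally at $b$.

Let $S\subset D$ be a nonsingular locally closed subvariety, and let $G$ be the exceptional divisor of its blow-up in $B$. By semistable reduction at the generic point of $G$, there is an $m$ with the following property. \'Etale locally along a dense open subset of $G$, the family has a semistable model after taking an $m$-th root of $G$. A general curve through a general point of $S$ lifts transversally to this subset. By Noetherian induction, a single $m$ works for all points of $D$.

Raise the level so that the ramification along every Type II divisor is divisible by $2m$. Then:
\begin{enumerate}
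\item[$\bullet$] every $b\in D$ lies on a good curve not contained in a given proper closed subset,
\item[$\bullet$] at a general point of $D$, every transverse curve is good,
\item[$\bullet$] the divisibility $k$ of the logarithm of the monodromy around $D$ is even.
\end{enumerate}

Over a good curve, the semistable minimal model program gives a projective $\Q$-factorial terminal model $\mathcal W$ with relatively trivial canonical class, for which $(\mathcal W,\mathcal W_b)$ is dlt. It becomes a Kulikov model after resolving A-D-E points away from the double locus \cite[Section 4]{Ma}. The strata of $\mathcal W_b$ are therefore $k+1$ components and $k$ elliptic double curves \cite[Section 3]{AE}.

\subsection{The terminal model}

By \cite[Corollary 4.55]{Ko}, a morphism $f$ to a nonsingular base is locally stable if and only if $(\Z,f^*G)$ is semi-log canonical for every simple normal crossings divisor $G$. Since the generic fiber of a model has A-D-E singularities, $\Z$ is klt. It is Gorenstein, hence canonical.

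Replace $\Z$ by a crepant $\Q$-factorial terminalization \cite[Corollary 1.4.3]{BCHM}. By the same criterion, $f$ is still flat with semi-log canonical fibers. The generic fiber is now nonsingular. The fibers over $B^\circ$ still have A-D-E singularities, because over a curve the pair formed by the total space and such a fiber is plt, and remains so under crepant pull-back.

Let $C$ be good at $b\in D$, with nonsingular generic fiber. The threefold $\Z_C$ is canonical and crepant birational to $\mathcal W$. So every component of $\Z_b$ appears on $\mathcal W$, and there are at most $k+1$. For a general complete intersection curve, $\Z_C$ is terminal, and there are exactly $k+1$. The fibers are reduced, so the number cannot drop under specialization. Hence it equals $k+1$ for all $b$. In particular, $\Z_C$ is terminal and isomorphic to $\mathcal W$ in codimension $1$.

A small $\Q$-factorialization of $\Z_C$ is connected to $\mathcal W$ by flops \cite[Theorems 6.25 and 6.38]{KM}. Only rational curves are contracted or flopped, so the generic points of the double curves are untouched. Thus $(\Z_C,\Z_b)$ is dlt with the same strata as $\mathcal W_b$. The double curves are then nonsingular, and $\Z_b$ has A-D-E singularities away from them.

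The monodromy along $D$ can at most reverse the chain of components. Since $k$ is even, the sum of the even components and the sum of the odd components are both divisors on $\Z$. They are $\Q$-Cartier, hence Cartier on the Gorenstein terminal threefold $\Z_C$ by \cite[Lemma 5.1]{Ka}. Their intersection there is Cohen-Macaulay and generically reduced, so it is the nonsingular double locus. Therefore $\Z$ is nonsingular along the double curves, and $f$ has local form $xy=t$ with $t$ an equation of $D$.

\subsection{Simultaneous resolution}

For $b\in B$, let $R_b$ be the root system of the A-D-E points of $\Z_b$. We view it in the cohomology of a nearby nonsingular fiber. It is orthogonal to $\Lambda$, since $\Z$ is $\Q$-factorial. The local monodromy at $b$ is unipotent and acts on $R_b$ through the finite Weyl group, so it acts trivially. By the theory of simultaneous resolution \cite{Ar}, the \'etale local resolutions of these points are in bijection with the Weyl chambers of $R_b$. For $b'$ near $b$, we have $R_{b'}\subset R_b$, and chambers restrict.

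Let $\rho:U\to B$ be the \'etale space of the constructible sheaf of chambers, and let $\X\to\Z\times_BU$ be the universal resolution. A relatively ample line bundle on $\Z$ provides $H$, and (K1) holds.

For $b\in D$, the roots are fixed by the local monodromy, so they lie in $J^\perp$ and embed in $K$. A vector $\xi\in K_{\mathbb R}$ orthogonal to no $(-2)$-vector selects a chamber for every $b\in D$. It therefore defines a section
$$s_\xi:D\to U\,.$$
There are finitely many such sections. Their images cover $\rho^{-1}(D)$, and we take them as sheets.

To complete (K2), we exclude a reversal of the chain along a sheet. By \cite[Section 3]{AE}, $(J^\perp/J)_\Q$ is the only cohomology of the fiberwise complex
$$\bigoplus_aH^0(E_a)\to\bigoplus_aH^2(V_a)\to\bigoplus_aH^2(E_a)\,.$$
A reversal fixes no double curve and only the middle component, which is ruled. If $F$ is the class of the ruling, the lattice $F^\perp/F$ has an orthogonal basis of $(-1)$-classes, with signs fixed by requiring degree $1$ on the difference of the two double curves. A reversal sends each basis vector to the negative of a basis vector. Its trace on $J^\perp/J$ is thus at most $2$. But the monodromy acts trivially on this lattice of rank $18$.

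For (K3), take $\xi$ rational and lift it to a monodromy invariant class $(\xi_a)$ in $\bigoplus_aH^2(V_a)$. This is possible because the monodromy is finite: it fixes the pull-back $L$ of an ample class of $\Z$. Over $s_\xi$, the class $\xi_a$ is positive on the curves contracted in $\Z$. So $L+\epsilon\xi_a$ is relatively ample on $V_a$ for small $\epsilon>0$. Hence $\X\to U$ is a Kulikov family.

\subsection{Descent}

For a point $b$ of the scheme $B$, let $n(b)$ be the order of the Weyl group of $R_b$. Let $S\subset U$ be integral, with generic point over $s\in B$. Define
$$\rho_![S]=\frac{[\mathbb C(S):\mathbb C(s)]}{n(s)}\cdot[\,\overline s\,]\,.$$
Then $\rho_!\rho^*=\mathrm{id}$ on cycles. If $s$ specializes to $b$, every chamber of $R_s$ contains $n(b)/n(s)$ chambers of $R_b$. Computing \'etale locally at the codimension $1$ points of the normalization of $\overline s$, we obtain
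$$\rho_!\,\mathrm{div}(g)=\frac1{n(s)}\,\mathrm{div}(\mathrm{Nm}\,g)\,,\qquad g\in\mathbb C(S)^*\,.$$
So $\rho_!$ is defined on Chow groups. It takes Noether-Lefschetz loci to multiples of Noether-Lefschetz loci.

For $b\in D$, all chambers of $R_b$ have the same solid angle in $K_{\mathbb R}$. On cycles supported over $D$, the map $\rho_!$ is therefore the average of $s_\xi^*$ over the unit sphere. Hence it preserves tautological classes, and $\rho_!\NL^\star(U)\subset\NL^\star(B)$. Proposition \ref{resol} is proven. \qed

\section{Noether-Lefschetz generation}

\subsection{Proof of Theorem \ref{main}}

Let $f:\Z\to B$ be a model. Pull-back and push-forward along level covers preserve $\NL^\star$, so we may raise the level and apply Proposition \ref{resol}. Since $\Z$ has rational singularities,
\begin{align*}
\rho^*f_*\big(c_1(L_1)^{a_1}\cdots c_1(L_s)^{a_s}\big)&=\pi_*\big(c_1(L_1)^{a_1}\cdots c_1(L_s)^{a_s}\big)\,,\\
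\rho^*\mathrm{ch}(Rf_*L)&=\pi_*\big(e^{c_1(L)}\,\mathrm{td}(\pi)\big)\,.
\end{align*}
Over $U^\circ$, the coefficient of $n$ in $\rho^*c_1(Rf_*L^n)$ is $2\pi_*(c_1(L)\cdot o)$. So normalized line bundles pull back to normalized divisors. By Theorem \ref{rel} and Proposition \ref{formal}, both right sides lie in $\NL^\star(U)$. Applying $\rho_!$ shows that the classes \eqref{kap} lie in $\NL^\star(B)$.

The same holds on every Noether-Lefschetz locus. Proposition \ref{ring} then gives $\R^\star(B)=\NL^\star(B)$. Finally, the Chow group of a torus is spanned by its fundamental class. The kernel of $\A^\star(\oB)\to\A^\star(B)$ is therefore spanned by the Type III strata, and $\R^\star(\oB)=\NL^\star(\oB)$. \qed

\subsection{Proof of Corollary \ref{ksba}}

We treat each component separately. By \cite{AE}, for a suitable fan there is a generically finite morphism $\varphi$ from $\oB$ onto the coarse space. Over $B^\circ$, it lifts to the stack of stable pairs, with A-D-E $K3$ surfaces as fibers.

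The stack is separated and Deligne-Mumford, so \'etale locally it is a quotient by a finite group. The associated torsor on $B^\circ$ can ramify only along the nonsingular Type II divisors. Raising the level removes the ramification, and the lift then extends to $B$ by normality. Stable $K3$ pairs have trivial dualizing sheaf, so we obtain a model.

Rational operational classes descend from the stack to its coarse space. The pull-backs by $\varphi$ of the $\kappa$, $\psi$, and $\lambda$ classes restrict on $B$ to polynomials in the classes \eqref{kap} of this model. Since $d\geq3$, all line bundles are normalized. By Theorem \ref{main}, the pull-backs lie in $\NL^\star(\oB)$, which is a ring. The projection formula for $\varphi$ completes the proof. \qed

\end{document}
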